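\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ar}{\mathrm{Ar}}

\title{Conformally invariant connection dynamics of Weyl gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known SU(2) connection formulations of Weyl gravity retain two conformal constraints. We solve both exactly, without adding a compensating field. On compact slices with no umbilic points, a local canonical transformation turns them into momenta. What remains is a real, conformally invariant SU(2) connection coupled to a field with values in $S^4$, subject only to Gaussian, diffeomorphism and Hamiltonian constraints. Some restriction on the slices is shown to be unavoidable, and ours loses no globally hyperbolic solution: a slicing without umbilic points always exists, and any two can be joined. The new variables have a loop representation in which every constraint except the Hamiltonian one is solved. In the standard loop representation of the earlier variables, by contrast, the generator of rescalings does not exist even as a quadratic form on spin networks. The conformally invariant area has a gap proportional to the Immirzi parameter, so conformal invariance does not remove that ambiguity from the quantum kinematics.
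\end{abstract}

\section{Introduction}
Among the modifications of general relativity (GR), Weyl gravity \cite{Weyl} is singled out by its symmetry. Its action
\begin{equation}\label{action}
I=-\frac14\int d^4x\,\sqrt{-g}\,C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}
\end{equation}
is unchanged by diffeomorphisms and by local rescalings $g_{\mu\nu}\to\Omega^2g_{\mu\nu}$. The coupling constant is dimensionless, and we absorb it into $\hbar$. The field equation is the Bach equation \cite{Bach},
\begin{equation}\label{bach}
2\nabla_\beta\nabla_\alpha C^{\alpha\mu\nu\beta}+C^{\alpha\mu\nu\beta}R_{\alpha\beta}=0,
\end{equation}
which is satisfied in particular by every conformally Einstein metric. The Hamiltonian theory goes back to Kaku and Boulware \cite{Kaku} and was worked out in detail by Kluso\v n, Oksanen and Tureanu \cite{KOT}. It has two conformal constraints, $\cP$ and $\cQ$, besides those familiar from GR.

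Loop quantum gravity (LQG) starts from a real SU(2) connection and its conjugate flux \cite{AB,Thiemann}. Chen and Ma \cite{CM} found two such formulations of Weyl gravity. In both, the connection and the flux change under conformal transformations, and $\cP$ and $\cQ$ are left to be imposed on quantum states. They argued that in their second scheme the Immirzi parameter $\gamma$ is no quantization ambiguity, because a conformal transformation changes its value. Rescalings, however, are known to fit badly with spin networks \cite{RT,Koslowski}, which makes invariant variables desirable. Kiefer and Nikoli\'c \cite{KN} obtained invariant variables by dividing out the determinant of the 3-metric, but these are tensor densities rather than a connection and a flux. Invariant connections have been constructed for theories with a nowhere vanishing scalar field \cite{BST,CGP,VW}. Weyl gravity has no such field.

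Our aim is a connection dynamics of Weyl gravity in which the conformal constraints are already solved. The role of the scalar field will be played by the norm of the shear, that is, of the trace-free extrinsic curvature. The 3-metric rescaled by this norm is known in the conformal geometry of hypersurfaces as the M\"obius metric \cite{Moebius}, and the possibility of gauge conditions on the shear was noted in \cite{KOT}. The shear vanishes on the usual slices of many important solutions, so it may look like a poor substitute for a scalar field. But it has five components, while spacetime has four dimensions, and its zeros can therefore be removed by changing the slicing.

In section \ref{sec:conf} we separate the conformal gauge directions from the other variables and prove that umbilic points must be, and can be, avoided. In section \ref{sec:triad} we introduce triads and turn the conformal constraints into momenta. Section \ref{sec:conn} gives the connection dynamics, its constraint algebra and its equivalence with (\ref{bach}). Section \ref{sec:loop} treats the loop representation and the Immirzi parameter, and the last section summarizes the results. Throughout, the spatial manifold $\Sigma$ is closed, connected and oriented, and classical fields are smooth.

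\section{Conformal constraints and umbilic points}\label{sec:conf}
\subsection{Geometrodynamics}
We first recall the results of \cite{KOT}, in the normalization of \cite{CM}. The configuration variables are the 3-metric $h_{ab}$ and the extrinsic curvature $K_{ab}$, with trace $K$. Their momenta are $\pi^{ab}$ and $P^{ab}$, and the symplectic potential is
\begin{equation}
\Theta=\int_\Sigma\left(\pi^{ab}\delta h_{ab}+P^{ab}\delta K_{ab}\right).
\end{equation}
The Hamiltonian, diffeomorphism and conformal constraints are
\begin{align}
H&=2\pi^{ab}K_{ab}+KP^{ab}K_{ab}-\frac{P_{ab}P^{ab}}{2\sqrt h}+(R_{ab}+D_aD_b)P^{ab}-2\sqrt h\,B_{ab}B^{ab},\label{H}\\
\cV(\xi)&=\int_\Sigma\left(\pi^{ab}\pounds_\xi h_{ab}+P^{ab}\pounds_\xi K_{ab}\right),\\
\cP&=h_{ab}P^{ab},\qquad \cQ=2h_{ab}\pi^{ab}+K_{ab}P^{ab}.
\end{align}
Here $D_a$ and $R_{ab}$ are the covariant derivative and Ricci tensor of $h_{ab}$, and
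\begin{equation}\label{B}
B_{ab}=\epsilon_{cd(a}D^cK^d{}_{b)}
\end{equation}
is the magnetic part of the Weyl tensor. In the notation of \cite{CM}, $2B_{ab}B^{ab}=C_{abc\mathbf n}C^{abc}{}_{\mathbf n}$. Smearing is denoted by an argument, as in $H(N)=\int_\Sigma NH$. The first-order form of (\ref{action}) is
\begin{equation}\label{I1}
I=\int dt\left[\Theta(\partial_t)-H(N)-\cV(\vec N)-\cP(\mu)\right],
\end{equation}
and $\cQ$ arises as a secondary constraint. The stationary points with $N>0$ correspond one to one to the solutions of (\ref{bach}) of the form
\begin{equation}\label{g}
g=-N^2dt^2+h_{ab}(dx^a+N^adt)(dx^b+N^bdt).
\end{equation}
The conformal constraints generate the finite transformations
\begin{equation}\label{flows}
\begin{aligned}
\cQ(\omega):&\quad(h,K,\pi,P)\to(e^{2\omega}h,\ e^{\omega}K,\ e^{-2\omega}\pi,\ e^{-\omega}P),\\
\cP(\omega):&\quad(h,K,\pi,P)\to(h,\ K+\omega h,\ \pi-\omega P,\ P).
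\end{aligned}
\end{equation}

\subsection{Conformally invariant variables}
Split the extrinsic curvature into shear and trace,
\begin{equation}
K_{ab}=\sigma_{ab}+\kappa h_{ab},\qquad \kappa=K/3,\qquad \rho=(\sigma_{ab}\sigma^{ab})^{1/2}.
\end{equation}
A point with $\rho=0$ is called umbilic. Data without umbilic points will be called \emph{regular}. They form an open subset $\mathcal M_*$ of the phase space, preserved by (\ref{flows}). On $\mathcal M_*$ define
\begin{equation}\label{new}
\begin{gathered}
q_{ab}=\rho^2h_{ab},\qquad u_{ab}=\rho\,\sigma_{ab},\qquad \chi=-\ln\rho,\qquad \zeta=\kappa/\rho,\\
Y^{ab}=\rho^{-2}(\pi^{ab}+\kappa P^{ab}),\qquad W^{ab}=\rho^{-1}P^{ab}.
\end{gathered}
\end{equation}
Indices of the new variables are moved, and their traces taken, with $q_{ab}$. The only relations among them are $\tr u=0$ and $u_{ab}u^{ab}=1$, and the inverse of (\ref{new}) is
\begin{equation}\label{inverse}
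h=e^{2\chi}q,\qquad K_{ab}=e^{\chi}(u_{ab}+\zeta q_{ab}),\qquad \pi=e^{-2\chi}(Y-\zeta W),\qquad P=e^{-\chi}W .
\end{equation}
Comparison with (\ref{flows}) shows that $\cQ(\omega)$ acts by $\chi\to\chi+\omega$ and $\cP(\omega)$ by $\zeta\to\zeta+e^\chi\omega$. The fields $q,u,Y,W$ are invariant, on and off the constraint surface.

Inserting (\ref{inverse}) in the conformal constraints and in $\Theta$ gives
\begin{gather}
\cP':=e^{-\chi}\cP=\tr W,\qquad \cQ=2\tr Y+W^{ab}u_{ab}-\zeta\cP',\label{PQ}\\
\Theta=\int_\Sigma\left(Y^{ab}\delta q_{ab}+W^{ab}\delta u_{ab}+\cQ\,\delta\chi+\cP'\delta\zeta\right).\label{Theta2}
\end{gather}
The constraint $\cV(\xi)$ is obtained from (\ref{Theta2}) by replacing $\delta$ with $\pounds_\xi$.

Next consider $H$ on the surface $\cP=0$. Its first two terms add up to $e^{-\chi}(2Y^{ab}u_{ab}+\zeta\cQ)$. Each of the other three equals $e^{-\chi}$ times the same expression formed from $(q,u,W)$. This is immediate for the third term, and appendix \ref{app:cov} proves it for the last two. Hence
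\begin{gather}
H=e^{-\chi}(\cH+\zeta\cQ)\qquad\text{when }\cP=0,\label{Hsplit}\\
\cH=2Y^{ab}u_{ab}-\frac{W_{ab}W^{ab}}{2\sqrt q}+(R_{ab}+D_aD_b)W^{ab}-2\sqrt q\,B_{ab}B^{ab}.\label{Hq}
\end{gather}
In every expression written in the new variables, $D_a$ and $R_{ab}$ belong to $q_{ab}$, and $B_{ab}$ is (\ref{B}) with $(h,K)$ replaced by $(q,u)$.

\subsection{The necessity of a restriction}
A conformally invariant, nondegenerate flux $E^a_i$ defines a conformally invariant metric. We now show that no such metric exists on the whole constraint surface.

Suppose a rule assigns a Riemannian metric $\tilde q$ to every solution of the constraints. Suppose the rule is covariant under diffeomorphisms, invariant under (\ref{flows}), and local, meaning that $\tilde q_x$ depends only on the germ of the data at $x$. The data $(h,0,0,0)$ solve all the constraints for any $h$. Take $h$ flat near $x$, and let $\psi$ be a diffeomorphism that near $x$ is the dilation by $2$ about $x$. Then $\psi^*h=4h$ near $x$, so that
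\begin{equation}
4\,\tilde q[h]_x=(\psi^*\tilde q[h])_x=\tilde q[\psi^*h]_x=\tilde q[4h]_x=\tilde q[h]_x ,
\end{equation}
which is impossible. On $S^3$ one can take $h$ round and $\psi$ a global conformal map with $d\psi_x=2$, and then locality is not needed.

The choice of $q_{ab}$ is also nearly forced. Let $\tilde q=fh$, where $f$ is a rotation-invariant function of the matrix $K^a{}_b$. Invariance under $\cP$ makes $f$ a function of the shear, and invariance under $\cQ$ makes it homogeneous of degree two. Thus $f$ vanishes at umbilic points, and a polynomial $f$ is a multiple of $\rho^2$.

\begin{result}\label{r:nec}
No local, covariant and conformally invariant Riemannian metric exists on the whole constraint surface of Weyl gravity. For invariant metrics $f(K^a{}_b)h_{ab}$ the largest possible domain is $\mathcal M_*$, and $q_{ab}$ is the only one with polynomial $f$, up to a constant factor.
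\end{result}

\subsection{Slicings without umbilic points}
Let $(M,g)$ be a globally hyperbolic four-dimensional spacetime with compact Cauchy surfaces. No field equation is assumed in this subsection. By a \emph{slicing} we mean a smooth function $\tau$ with timelike gradient that increases from $-\infty$ to $+\infty$ along every future-directed inextendible causal curve. Slicings exist \cite{BS}. Their level sets are mutually diffeomorphic compact spacelike Cauchy surfaces, and the sets $\tau^{-1}([a,b])$ are compact. A slicing is \emph{regular} if no level set has an umbilic point. This property depends only on the conformal class of $g$.

We first construct regular slicings. The extrinsic curvature of a level set is a nonzero multiple of the Hessian $\nabla\nabla\tau$ restricted to $\ker d\tau$. Use $\nabla$ to describe a 2-jet at $x$ by its value, its differential $\xi$ and its Hessian $S$. Among the jets with timelike $\xi$, let $\mathcal U$ consist of those for which the trace-free part of $S|_{\ker\xi}$ vanishes. For fixed $x$ and $\xi$, this trace-free part is a surjective linear map from the space of all $S$ onto a five-dimensional space. So $\mathcal U$ is a submanifold of codimension five in $J^2(M,\mathbb R)$.

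Thom's transversality theorem states that the functions whose 2-jet is transverse to a given submanifold of $J^2(M,\mathbb R)$ are dense in the Whitney $C^\infty$ topology \cite{GG}. Since $\dim M=4<5$, a 2-jet transverse to $\mathcal U$ never meets it. Given a slicing $\tau_0$, consider the functions $\tau$ with $|\tau-\tau_0|<1$ whose gradient lies in the same open cone as that of $\tau_0$. They are all slicings, and they form a Whitney neighbourhood of $\tau_0$. Hence every slicing can be approximated by regular ones.

The perturbation can be localized. Suppose the umbilic points of $\tau_0$ lie in a compact set $C$, and let $O\supset C$ be open. Choose a cutoff $f$ with compact support in $O$ and equal to $1$ near $C$. For a regular $\tau'$ close to $\tau_0$, put $\tau=\tau_0+f(\tau'-\tau_0)$. This equals $\tau'$ in the interior of $\{f=1\}$ and $\tau_0$ outside the support of $f$. The rest of the support is compact and disjoint from $C$, so the shear of $\tau_0$ is bounded away from zero there. If $\tau'$ is close enough to $\tau_0$ in $C^2$ on that set, the same holds for $\tau$. Thus $\tau$ is a regular slicing that equals $\tau_0$ outside $O$.

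We now join two regular slicings $\tau_0$ and $\tau_1$. Fix $a\in\mathbb R$. Each slicing is bounded above on the causal past of a compact slice. We can therefore choose successively $c$, $b>a+1$ and $c'>c+1$ with
\begin{equation}
\{\tau_0\le a+1\}\subset\{\tau_1<c\},\qquad \{\tau_1\le c\}\subset\{\tau_0<b\},\qquad \{\tau_0\le b\}\subset\{\tau_1<c'\}.
\end{equation}
Take a smooth function $\alpha$ with $\alpha(s)=s$ for $s\le a+1$, $\alpha'>0$ for $s<b$, and $\alpha'=0$ for $s\ge b$. Take a smooth $\beta$ with $\beta=0$ for $s\le c$, $\beta'>0$ for $s>c$, and $\beta'=1$ for $s\ge c+1$. Set
\begin{equation}
\tau_*=\alpha(\tau_0)+\beta(\tau_1).
\end{equation}
In $d\tau_*=\alpha'd\tau_0+\beta'd\tau_1$ both coefficients are nonnegative, and at every point at least one is positive. So $d\tau_*$ is timelike. Moreover $\tau_*=\tau_0$ on $\{\tau_0\le a+1\}$, and $\tau_*=\tau_1+\text{const}$ on $\{\tau_1\ge c'\}$. Thus $\tau_*$ is a slicing whose umbilic points lie in the compact set $\{\tau_0\ge a+1\}\cap\{\tau_1\le c'\}$. The localized perturbation removes them without changing $\tau_*$ outside $\{\tau_0>a\}\cap\{\tau_1<c'+1\}$.

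\begin{result}\label{r:slice}
Every globally hyperbolic four-dimensional spacetime with compact Cauchy surfaces has regular slicings, and they are dense among all slicings. Given regular slicings $\tau_0,\tau_1$ and $a\in\mathbb R$, there is a regular slicing equal to $\tau_0$ on $\{\tau_0\le a\}$ and to $\tau_1+\mathrm{const}$ in the far future.
\end{result}

As an example take the flat metric on $\mathbb R\times T^3$, whose standard slices are totally umbilic, and put
\begin{equation}
\tau=t+\varepsilon\,[\cos x+\cos y+\cos(x+y)],\qquad 0<\varepsilon<1/3 .
\end{equation}
The gradient is timelike. The direction $\partial_z$ has zero principal curvature, so the whole Hessian would have to vanish at an umbilic point. This requires $\cos x=\cos y=\cos(x+y)=0$, which is impossible. The slicing is therefore regular.

\section{Triad formalism}\label{sec:triad}
\subsection{Conformal constraints as momenta}
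The pairs $(q,Y)$ and $(u,W)$ in (\ref{Theta2}) are not yet canonical, because the conditions on $u_{ab}$ involve $q_{ab}$. A triad removes this coupling. Let $e^i_a$ be a positively oriented co-triad of $q_{ab}$, which exists globally since $\Sigma$ is parallelizable, and put $E^a_i=\sqrt q\,e^a_i$. From now on $u$, $Y$ and $W$ denote the symmetric $3\times3$ matrices of triad components.

Let $\mathbb V\cong\mathbb R^5$ be the space of symmetric trace-free matrices, with inner product $\tr(ab)$. Then $u$ takes values in the unit sphere $S^4\subset\mathbb V$. Decompose
\begin{equation}\label{Wdec}
W=p+\lambda u+\tfrac13\cP'\,\mathbf 1,\qquad p\in\mathbb V,\qquad \tr(up)=0,
\end{equation}
so that $(u,p)$ takes values in $T^*S^4$, with $p$ of density weight one.

With $X_{ij}=e^a_j\,\delta e^i_a$, the triad components of $\delta q_{ab}$ and $\delta u_{ab}$ are $X+X^T$ and $\delta u+uX+X^Tu$. Since $\tr\delta u=\tr(u\,\delta u)=0$, we find
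\begin{equation}
Y^{ab}\delta q_{ab}+W^{ab}\delta u_{ab}=2\tr[(Y+Wu)X]+\tr(p\,\delta u).
\end{equation}
On the other hand $\delta E^a_i=\sqrt q\,(e^a_i\tr X-e^a_jX_{ji})$. For any one-form $\Pi^i_a$, with matrix $\Pi_{ij}=\Pi^i_ae^a_j$, this gives
\begin{equation}
-\Pi^i_a\,\delta E^a_i=\sqrt q\,\tr[(\Pi-\mathbf 1\tr\Pi)X].
\end{equation}
We therefore define $\Pi^i_a$ by the uniquely solvable equation
\begin{equation}\label{Pi}
\sqrt q\,(\Pi-\mathbf 1\tr\Pi)=2(Y+Wu),
\end{equation}
and obtain
\begin{equation}\label{Theta3}
\Theta=\int_\Sigma\left[-\Pi^i_a\,\delta E^a_i+\tr(p\,\delta u)+\cQ\,\delta\chi+\cP'\delta\zeta\right].
\end{equation}
The antisymmetric part of (\ref{Pi}) is the rotation constraint
\begin{equation}\label{rot}
G_i:=\epsilon_{ijk}\left(\Pi^j_aE^a_k+2u_{jl}p_{lk}\right)=0 .
\end{equation}
The trace of (\ref{Pi}) reads $-2\Pi^i_aE^a_i=2\tr Y+2\lambda$. Together with (\ref{PQ}) it gives
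\begin{equation}\label{lambda}
\lambda=-2\Pi^i_aE^a_i-\cQ-\zeta\cP' .
\end{equation}

Conversely, prescribe $(\Pi,E,u,p,\chi,\cQ,\zeta,\cP')$ with $\det E>0$, subject to (\ref{rot}). Equations (\ref{lambda}) and (\ref{Wdec}) determine $W$. Equation (\ref{Pi}) then determines $Y$, which is symmetric by (\ref{rot}) and satisfies (\ref{PQ}) by (\ref{lambda}). Finally (\ref{inverse}) gives $(h,K,\pi,P)$. So the surface $G_i=0$ is in one-to-one correspondence with the points of $\mathcal M_*$ equipped with an oriented triad, and the symplectic potentials agree.

With respect to (\ref{Theta3}), $G_i$ generates the simultaneous rotation of all internal indices. Dividing by the maps $\Sigma\to\mathrm{SO}(3)$ therefore returns $\mathcal M_*$. In these coordinates the conformal constraints are the momenta of $\chi$ and $\zeta$.

\subsection{The reduced Hamiltonian constraint}
To solve the conformal constraints we set $\cQ=\cP'=0$ and discard $\chi$ and $\zeta$. Then
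\begin{equation}\label{W}
W=p-2(\Pi^i_aE^a_i)\,u .
\end{equation}
Contracting (\ref{Pi}) with $u$ gives $2\tr(Yu)=u_{ij}\Pi^i_aE^a_j-2\tr(u^2W)$. Hence (\ref{Hq}) becomes
\begin{equation}\label{Hred}
\cH=u_{ij}\Pi^i_aE^a_j-2\tr(u^2W)-\frac{\tr W^2}{2\sqrt q}+e^a_ie^b_j(R_{ab}+D_aD_b)W_{ij}-2\sqrt q\,\tr B^2 .
\end{equation}
Here $\sqrt q=\sqrt{\det E}$, and $B_{ij}$ is the symmetric part of $\epsilon_{kli}\,e^a_kD_au_{lj}$. The derivative $D_a$ acts on internal indices through the spin connection $\Gamma^i_a$ of $E^a_i$.

Note that $W$ depends on $\Pi$ only through its trace. The trace-free part of $\Pi$ thus enters (\ref{Hred}) only through the term $\sqrt q\,\tr(u\Pi)$, whose coefficient never vanishes. So $\cH=0$ can be solved explicitly for $\tr(u\Pi)$, just as (\ref{rot}) can be solved for the antisymmetric part of $\Pi$. On regular slices, the diffeomorphism constraint is the only one that requires solving a differential equation.

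\section{Connection-dynamical formalism}\label{sec:conn}
\subsection{The invariant connection}
For real $\gamma\ne0$ we apply the Ashtekar--Barbero construction \cite{AB} to the invariant pair $(\Pi,E)$:
\begin{equation}\label{A}
A^i_a=\Gamma^i_a(E)+\gamma\,\Pi^i_a .
\end{equation}
On a closed manifold $\int_\Sigma E^a_i\,\delta\Gamma^i_a=0$ \cite{Thiemann}. Hence, up to an exact term,
\begin{equation}\label{Theta4}
\Theta=\int_\Sigma\left[\gamma^{-1}E^a_i\,\delta A^i_a+\tr(p\,\delta u)+\cQ\,\delta\chi+\cP'\delta\zeta\right].
\end{equation}
In particular $\{A^i_a(x),E^b_j(y)\}=\gamma\,\delta^i_j\delta^b_a\delta^3(x,y)$, the components of $A$ commute with each other, and $(u,p)$ carries the canonical brackets of $T^*S^4$.

Let $\cD_a$ and $F^i_{ab}$ be the covariant derivative and curvature of $A^i_a$. Since $D_aE^a_i=0$, the rotation constraint becomes the Gaussian constraint
\begin{equation}\label{Gauss}
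\cG_i=\gamma^{-1}\cD_aE^a_i+2\epsilon_{ijk}u_{jl}p_{lk}.
\end{equation}
After the reduction, $\cV(\xi)=\int_\Sigma[\gamma^{-1}E^a_i\pounds_\xi A^i_a+\tr(p\,\pounds_\xi u)]$. Using $\pounds_\xi A_b=\xi^aF_{ab}+\cD_b(\xi^aA_a)$, we get $\cV(\xi)=\int_\Sigma\xi^a(C_a-A^i_a\cG_i)$ with
\begin{equation}\label{Ca}
C_a=\gamma^{-1}F^i_{ab}E^b_i+\tr(p\,\cD_au).
\end{equation}
The Hamiltonian constraint is given by (\ref{Hred}) and (\ref{W}) with $\Pi=(A-\Gamma)/\gamma$. The number of degrees of freedom is $9+4-3-3-1=6$, as required.

\subsection{Constraint algebra}
The brackets involving $\cG$ and $\cV$ are the standard ones, since these constraints generate internal rotations and Lie derivatives. To treat $\cH$, let $\underline N$ be a scalar density of weight $-1/3$ and define
\begin{equation}
\mathcal C(\underline N)=\int_\Sigma\underline N\,(\det E)^{1/6}\,\cH .
\end{equation}
By (\ref{Hsplit}), this is the restriction of $H(h^{1/6}\underline N)$ to $\cP=\cQ=0$, and it is independent of $\chi$ and $\zeta$. For two functionals with this property, the pairs $(\chi,\cQ)$ and $(\zeta,\cP')$ do not contribute to the Poisson bracket on that surface. The reduced bracket can therefore be computed in the original variables.

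For field-independent lapses $N$ and $L$, appendix \ref{app:HH} gives
\begin{equation}\label{HH}
\{H(N),H(L)\}=\cV(v)+2\,\cP(v^aj_a),
\end{equation}
where $v_a=ND_aL-LD_aN$ and $j_a=D_bK^b{}_a-D_aK$ are formed with $h_{ab}$. Now put $N=h^{1/6}\underline N$ and $L=h^{1/6}\underline L$. Since $\{h^{1/6},H(L)\}=L\kappa h^{1/6}$ contains no derivative of $L$, the extra terms cancel on antisymmetrization. Also $h^{1/3}h^{ab}=q^{1/3}q^{ab}$. Thus, modulo the Gaussian constraint,
\begin{equation}\label{Dirac}
\{\mathcal C(\underline N),\mathcal C(\underline L)\}=\cV(v),\qquad
v^a=\frac{E^a_iE^b_i}{(\det E)^{2/3}}\left(\underline N\partial_b\underline L-\underline L\partial_b\underline N\right).
\end{equation}
This is the algebra of GR with a Hamiltonian constraint of density weight $4/3$. That weight has been used in LQG for other reasons \cite{TV}; here it is selected by conformal invariance.

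\begin{result}\label{r:conn}
The reduction of $\mathcal M_*$ by both conformal constraints is symplectically isomorphic to the phase space of a real SU(2) connection $(A,E)$ with $\det E>0$, coupled to a $T^*S^4$-valued field $(u,p)$, reduced by the Gaussian constraint and internal rotations. All these variables are local and conformally invariant. The constraints (\ref{Gauss}), (\ref{Ca}) and (\ref{Hred}) are first class and obey the hypersurface deformation algebra (\ref{Dirac}).
\end{result}

\subsection{Equivalence with the Bach equation}
It remains to compare the equations of motion. Consider (\ref{I1}) on histories with regular slices and $N>0$. The multiplier $\mu$ imposes $\cP'=0$, while variation of $\cP'$ only determines $\mu$. We may thus set $\cP'=0$ in the action.

Next introduce a triad, and a multiplier $\Lambda^i$ for $\cG_i$. This constraint fixes the antisymmetric part of $\Pi$ algebraically. The stationary points are therefore unchanged, apart from an arbitrary rotation of the triad. With $\tilde N=e^{-\chi}N$, equations (\ref{Hsplit}) and (\ref{Theta4}) give
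\begin{equation}\label{I2}
\begin{aligned}
I=\int dt\int_\Sigma\Big[&\gamma^{-1}E^a_i\dot A^i_a+\tr(p\,\dot u)-\tilde N\cH-N^aC_a-\Lambda^i\cG_i\\
&+\cQ\,\big(\dot\chi-N^a\partial_a\chi-\tilde N\zeta\big)\Big].
\end{aligned}
\end{equation}
Here $\cH$ depends on $\cQ$ through (\ref{lambda}), but not on $\chi$ or $\zeta$.

Since $\tilde N>0$, variation of $\zeta$ imposes $\cQ=0$, and variation of $\cQ$ determines $\zeta$. The equation for $\chi$ then holds identically. All the remaining equations are those of the first line of (\ref{I2}) at $\cQ=0$, which is the action of the connection dynamics. So a stationary point of (\ref{I1}) with regular slices is the same thing as a solution of the connection dynamics, modulo internal rotations, together with an arbitrary function $\chi$ on spacetime. The metric (\ref{g}) is $e^{2\chi}\hat g$, where
\begin{equation}\label{ghat}
\hat g=-\tilde N^2dt^2+q_{ab}(dx^a+N^adt)(dx^b+N^bdt).
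\end{equation}
This is the unique metric in the conformal class for which the shear of the given slices has unit norm.

Now let $(M,g)$ be any globally hyperbolic solution of (\ref{bach}) with Cauchy surface $\Sigma$. By Result \ref{r:slice} it has a regular slicing, so it arises from a solution of the connection dynamics.

We must also check that the restriction does not split one gauge orbit into several. Take any slices $S_0$ and $S_1$ of two regular slicings $\tau_0$ and $\tau_1$. The joining slicing of Result \ref{r:slice} evolves the data on $S_0$ to the data on a late slice of $\tau_1$. The slicing $\tau_1$ evolves the data on $S_1$ to the same late slice. Both evolutions have positive lapse and stay regular. The two sets of data are therefore gauge equivalent within the connection dynamics.

\begin{result}\label{r:equiv}
Modulo internal rotations, the solutions of the connection dynamics with $\tilde N>0$ correspond one to one, through (\ref{ghat}), to the conformal classes of solutions of the Bach equation on $\mathbb R\times\Sigma$ with regular spacelike slices $t=\mathrm{const}$. Every globally hyperbolic solution with Cauchy surface $\Sigma$ is obtained. Different regular slicings of one solution give data related by the flows of the constraints, spatial diffeomorphisms and internal rotations.
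\end{result}

\subsection{Conformal matter}
The construction also works in the presence of conformal matter. Yang--Mills variables are already invariant, and their Hamiltonian is added to $\cH$ with $h$ replaced by $q$.

For a conformally coupled scalar $\phi$ with potential $c\phi^4$, use
\[
{}^{(4)}\!R=R+\rho^2-6\kappa^2+2\nabla_\mu(Kn^\mu-n^\nu\nabla_\nu n^\mu),
\]
where $n^\mu$ is the unit normal. Up to a divergence, the Lagrangian is then $N\sqrt h\,[\frac12(\pounds_n\phi+\kappa\phi)^2-U]$ with
\begin{equation}
U=\tfrac12D_a\phi D^a\phi+\tfrac1{12}(R+\rho^2)\phi^2-\tfrac16D^aD_a\phi^2+c\phi^4 .
\end{equation}
Its contribution to $H$ is $p_\phi^2/(2\sqrt h)-\kappa\phi p_\phi+\sqrt h\,U$. The integral $\int N\sqrt h\,U$ is conformally invariant: the $\rho^2\phi^2$ term is so by its weights, and the rest is minus the Lagrangian of a static configuration.

Put $\phi=e^{-\chi}\hat\phi$ and $p_\phi=e^\chi\hat p$. Both the momentum of $\chi$ in (\ref{Theta4}) and the coefficient of $\zeta$ in (\ref{Hsplit}) become $\cQ-\hat\phi\hat p$. The reduction therefore proceeds as before, with
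\begin{equation}
W=p-(2\Pi^i_aE^a_i+\hat\phi\hat p)\,u,\qquad \cH\to\cH+\frac{\hat p^2}{2\sqrt q}+\sqrt q\,U\big|_{h=q,\ \rho=1,\ \phi=\hat\phi},
\end{equation}
and with $\hat p\,\partial_a\hat\phi$ added to $C_a$. Unlike in \cite{BST,CGP,VW}, the scalar field is allowed to vanish.

\section{Loop representation}\label{sec:loop}
\subsection{The obstruction for non-invariant variables}
Give $\Sigma$ an analytic structure, and let $\mathsf H_{\rm AL}$ be the Ashtekar--Lewandowski Hilbert space for the bracket $\{A,E\}=\gamma\delta$. We use the following result of \cite{AL}. The area operator $\widehat{\Ar}_S$ built from $E$ on a surface $S$ is self-adjoint, and the linear span of spin networks has a basis of its eigenvectors. The eigenvalues are finite sums
\begin{equation}\label{spec}
\frac{|\gamma|\hbar}{2}\sum_v\sqrt{2j^u_v(j^u_v+1)+2j^d_v(j^d_v+1)-j_v(j_v+1)},
\end{equation}
where $j_v$ is a spin occurring in $j^u_v\otimes j^d_v$. Each radicand is at least $(j^u_v-j^d_v)^2+j^u_v+j^d_v$. The spectrum is therefore $|\gamma|\hbar$ times a fixed discrete set, whose least positive element is $\sqrt3/4$.

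In either scheme of \cite{CM} the flux is that of $h_{ab}$. The standard kinematical space is $\mathsf H_{\rm AL}\otimes\mathsf H'$, where $\mathsf H'$ carries some representation of the second canonical pair. Choose $\omega=1$ near $S$. Classically $\{\Ar_S,\cQ(\omega)\}=2\Ar_S$, so the flow for a parameter $s$ multiplies the area by $e^{2s}$. For $s\neq0$ no unitary operator can do this, because it would change the least positive eigenvalue. This is the kind of obstruction found for constant rescalings in \cite{RT}.

The generator cannot be defined either. Suppose $\hat\cQ$ is a sesquilinear form on the span of spin networks, tensored with any nonzero subspace of $\mathsf H'$, and that it satisfies the required commutation relation
\begin{equation}\label{comm}
\hat\cQ(\widehat{\Ar}_S\psi,\psi')-\hat\cQ(\psi,\widehat{\Ar}_S\psi')=2i\hbar\,\langle\psi,\widehat{\Ar}_S\psi'\rangle .
\end{equation}
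If $\psi=\psi'$ is an eigenvector with eigenvalue $a>0$, this reads $0=2i\hbar a\|\psi\|^2$. Hence no regularization or factor ordering can produce such a form.

\subsection{Hilbert space of the invariant variables}
For the variables of section \ref{sec:conn} the problem does not arise. We represent $(A,E)$ on $\mathsf H_{\rm AL}$. For $(u,p)$ we follow the treatment of sphere-valued fields in \cite{BTT}. The elementary functions are
\begin{equation}
f(u(x)),\qquad J(X)=\int_\Sigma\tr(p\,Xu),
\end{equation}
with $f\in C^\infty(S^4)$ and $X:\Sigma\to\mathfrak{so}(\mathbb V)$. They separate the points of the $(u,p)$ phase space. If $V_X$ denotes the Killing field $u\mapsto Xu$ on $S^4$, their nonzero brackets are
\begin{equation}\label{Jalg}
\{f(u(x)),J(X)\}=(V_{X(x)}f)(u(x)),\qquad \{J(X),J(X')\}=J([X,X']).
\end{equation}
Let $\nu$ be the normalized round measure on $S^4$, and define
\begin{equation}
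\mathsf H_{\rm kin}=\mathsf H_{\rm AL}\otimes L^2\Big((S^4)^\Sigma,\ \textstyle\prod_{x\in\Sigma}\nu\Big).
\end{equation}
Let $f(u(x))$ act by multiplication, and let $\hat J(X)=-i\hbar\sum_xV_{X(x)}$, where each term differentiates with respect to $u(x)$. The sum is finite on functions of finitely many $u(x)$. Since $[V_X,V_{X'}]=-V_{[X,X']}$, the commutators equal $i\hbar$ times (\ref{Jalg}).

Write $L^2(S^4)=\bigoplus_\ell\mathcal Y_\ell$, where $\mathcal Y_\ell$ is the space of spherical harmonics of degree $\ell$. The second factor of $\mathsf H_{\rm kin}$ is the orthogonal sum of the finite-dimensional spaces $\bigotimes_x\mathcal Y_{\ell(x)}$, with $\ell(x)=0$ at all but finitely many points. Each $\hat J(X)$ is Hermitian on each of these spaces, and hence essentially self-adjoint on their span.

Internal rotations act on $S^4$ by isometries, and diffeomorphisms permute the points $x$. Both act unitarily. The solutions of the Gaussian constraint are spanned by spin networks with a spin $j_e$ on each edge and, at each vertex, a degree $\ell_v$ and an intertwiner
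\begin{equation}
\iota_v\in\mathrm{Inv}_{\rm SU(2)}\Big(\mathcal Y_{\ell_v}\otimes\bigotimes_{e\ni v}j_e\Big).
\end{equation}
Isolated vertices are allowed. Different labelled graphs give orthogonal finite-dimensional subspaces. The diffeomorphisms that preserve a labelled graph act on its subspace through a finite group. These are the properties needed for the group averaging of \cite{ALMMT}, which therefore solves the diffeomorphism constraint.

The conformal constraints could equally be imposed after quantization. Represent $\chi$ and $\zeta$ on the space with orthonormal basis $\exp i\sum_x[a_x\chi(x)+b_x\zeta(x)]$, where the real coefficients have finite support. The finite transformations generated by $\cQ$ and $\cP'$ multiply these vectors by phases. Only the vector with $a=b=0$ is invariant, so we recover $\mathsf H_{\rm kin}$.

\subsection{The Immirzi parameter}
The area defined by the invariant flux is
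\begin{equation}\label{Marea}
\Ar_S=\int_Sd\mathrm{Area}_q=\int_S\sigma_{ab}\sigma^{ab}\,d\mathrm{Area}_h .
\end{equation}
The right side is a function on the original phase space. It does not involve $\gamma$, and it commutes with $\cP$ and $\cQ$. Its operator on $\mathsf H_{\rm kin}$ nevertheless has the spectrum (\ref{spec}), with gap $\sqrt3\,|\gamma|\hbar/4$. On the solutions of the Gaussian constraint the spectrum is again $|\gamma|\hbar$ times a fixed discrete set with a least positive element.

A unitary map between the quantizations with parameters $\gamma$ and $\gamma'$ can therefore intertwine (\ref{Marea}) only if $|\gamma|=|\gamma'|$. A conformal transformation cannot compensate for the difference, since it leaves (\ref{Marea}) unchanged. The argument of \cite{CM} for the absence of the ambiguity requires $\cQ$ to rescale the flux in the quantum theory, and we have seen that this is impossible in the standard representation.

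\begin{result}\label{r:quantum}
In the Ashtekar--Lewandowski representation of either scheme of \cite{CM}, conformal rescalings of the area are implemented neither by unitary operators nor, in the sense of (\ref{comm}), by a quadratic form. The invariant variables have a background-independent representation in which the conformal, Gaussian and diffeomorphism constraints are all solved. In it, different values of $|\gamma|$ give inequivalent quantizations of the conformally invariant area (\ref{Marea}).
\end{result}

\section{Summary}
We have shown that Weyl gravity on compact slices is a dynamical theory of a conformally invariant SU(2) connection coupled to an $S^4$-valued field. The transformation (\ref{new}), (\ref{Pi}), (\ref{A}) is explicit and local. It removes two of the nine constraints per point of the earlier connection formulations \cite{CM}, and the remaining seven obey the algebra of GR. The transformation is defined only on slices without umbilic points. Result \ref{r:nec} shows that some restriction cannot be avoided. Results \ref{r:slice} and \ref{r:equiv} show that this one neither loses a globally hyperbolic solution nor splits a gauge orbit.

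In the quantum theory the invariant variables avoid the obstruction (\ref{comm}), and only the Hamiltonian constraint remains to be imposed. The Immirzi parameter survives in the spectrum of the conformally invariant area. This conclusion is kinematical and concerns the standard loop representation. We have not constructed an operator for (\ref{Hred}), so whether $\gamma$ also affects the physical Hilbert space remains open. Noncompact slices need a separate study of boundary conditions, since $q_{ab}$ degenerates wherever the shear falls off.

\appendix
\section{Conformal covariance of the Hamiltonian constraint}\label{app:cov}
Let $h=e^{2\chi}q$, and let $D_a$ and $R_{ab}$ refer to $q$. Write $\chi_a=D_a\chi$, and let $\simeq$ denote equality up to multiples of $q_{ab}$. In three dimensions
\begin{equation}
R^{(h)}_{ab}\simeq R_{ab}-D_a\chi_b+\chi_a\chi_b,\qquad D^{(h)}_aD^{(h)}_bf\simeq D_aD_bf-2\chi_{(a}D_{b)}f .
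\end{equation}
For $f=e^\chi\tilde N$ the second expression is $e^\chi[D_aD_b\tilde N+\tilde N(D_a\chi_b-\chi_a\chi_b)]$. Therefore
\begin{equation}
\big(D^{(h)}_aD^{(h)}_b+R^{(h)}_{ab}\big)(e^\chi\tilde N)\simeq e^\chi(D_aD_b+R_{ab})\tilde N .
\end{equation}
Contract with the trace-free density $P^{ab}=e^{-\chi}W^{ab}$ and integrate by parts. Since $\tilde N$ is arbitrary, the fourth term of (\ref{H}) has the weight claimed.

The trace of $K_{ab}$ drops out of (\ref{B}). For the shear $\sigma_{ab}=e^\chi u_{ab}$ we have, after antisymmetrization in $c$ and $d$,
\begin{equation}
D^{(h)}_c\sigma_{db}=e^\chi\left(D_cu_{db}+q_{cb}\,\chi^eu_{ed}\right).
\end{equation}
Contracted with $\epsilon^{cd}{}_a$, the last term is antisymmetric in $a$ and $b$. The tensor $\epsilon^{cd}{}_a$ scales by $e^{-\chi}$, so $B_{ab}$ is invariant. Thus $\sqrt h\,B_{ab}B^{ab}$ scales by $e^{3\chi-4\chi}=e^{-\chi}$, which completes the proof of (\ref{Hsplit}).

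\section{Bracket of two Hamiltonian constraints}\label{app:HH}
The algebra of the unreduced constraints is known \cite{KOT}. We verify the bracket (\ref{HH}) that we have used. All geometry here is that of $h_{ab}$.

Write $H(N)=\sum_{i=1}^5T_i(N)$, with the terms in the order of (\ref{H}), so that $T_4(N)=\int P^{ab}(D_aD_bN+NR_{ab})$. Put
\[
[i,j]=\{T_i(L),T_j(N)\}-(N\leftrightarrow L),\qquad s_{ab}=D_{(a}v_{b)} .
\]
Terms without derivatives of $N$ or $L$ cancel. The pairs $(4,3)$ and $(4,4)$ contain no conjugate variables. Only $[4,1]$, $[2,4]$ and the pairs involving $T_5$ remain.

The flow of $T_1(N)$ has $\delta h_{ab}=2NK_{ab}$ and $\delta P^{ab}=-2N\pi^{ab}$. It gives
\[
\delta\Gamma^c_{ab}=2D_{(a}(NK^c{}_{b)})-D^c(NK_{ab}),\qquad \delta R_{ab}=D_c\delta\Gamma^c_{ab}-D_aD_b(NK).
\]
The flows of $T_2$, $T_3$ and $T_4$ change $K_{ab}$ by $NKK_{ab}$, $-NP_{ab}/\sqrt h$ and $D_aD_bN+NR_{ab}$ respectively. Using also $\epsilon_{cd}{}^aB_{ab}=2D_{[c}K_{d]b}+j_{[c}h_{d]b}$, we find
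\begin{align*}
[4,1]&=\int\Big\{-2\pi^{ab}s_{ab}+P^{ab}\big(-2K^c{}_bD_av_c-4v^cD_aK_{cb}+3v^cD_cK_{ab}\\
&\hspace{12em}-2v_aj_b+K_{ab}s^c{}_c+Ks_{ab}\big)\Big\},\\
[2,4]&=-\int P^{ab}\big(K_{ab}s^c{}_c+Ks_{ab}\big),\\
[5,3]&=\int\Big\{P^{ab}\big(4v^cD_aK_{cb}-4v^cD_cK_{ab}+2v_aj_b\big)-2\cP\,v^aj_a\Big\}.
\end{align*}
These add up to $-\cV(v)-2\cP(v^aj_a)$.

It remains to show that $[5,1]+[5,2]+[5,4]=0$. Put $w_a=D_aN$. Under the three corresponding flows, the terms of $\delta B_{ab}$ that contain derivatives of $N$ are the symmetric part of
\[
\epsilon^{cd}{}_a\left(\tfrac12R_{cdbe}w^e+w_cR_{db}\right)+\epsilon^{cd}{}_a\left(Kw_cK_{db}-w_cK_{de}K^e{}_b-K_{ce}w^eK_{db}\right).
\]
The first group has zero symmetric part, because $R_{cdbe}=-\epsilon_{cdf}\epsilon_{beg}(R^{fg}-\frac12Rh^{fg})$ in three dimensions. In an eigenframe of $K_{ab}$ with eigenvalues $k_a$, the second group is $\sum_c\epsilon_{cba}w_ck_ak_b$, which is antisymmetric. Hence $\{H(L),H(N)\}=-\cV(v)-2\cP(v^aj_a)$, which is (\ref{HH}).

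\end{document}
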